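\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\subsidy}{subsidy}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Proof of the Tight Subsidy Bound for\\ Weighted Proportional Allocation of Mixed Manna}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dividing $m$ indivisible items, each of which may be a good for some agents and a chore for others, among $n$ agents with additive valuations and arbitrary entitlements.
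Garg, Sharma and Wu (2026) proved that if all values lie in $[-1,1]$, then some allocation is weighted proportional up to one item (WPROP1) and becomes weighted proportional with a total subsidy of at most $\tau(n)=\lfloor n^2/4\rfloor/n$, which is optimal.
Their proof combines a perturbation of the instance, the Knaster--Kuratowski--Mazurkiewicz (KKM) theorem, and an augmenting-tree argument.
We give a short, self-contained proof that rounds one network flow and applies the Cauchy--Schwarz inequality once.
The proof is a polynomial-time algorithm for any number of agents, which answers an open question of the same authors.
It also yields fractional Pareto optimality on every instance.
\end{abstract}

\section{Introduction}

Suppose that a set $M$ of $m$ indivisible items must be divided among $n$ agents.
Agent $i$ has an additive valuation $v_i$ and an entitlement $w_i$, and the entitlements sum to $1$.
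In the \emph{mixed manna} setting the values may have either sign, and the agents may disagree about which items are desirable.
Weighted proportionality (WPROP), a notion that goes back to Steinhaus~\cite{Ste48}, asks that each agent $i$ receive value at least $w_i\cdot v_i(M)$.
This is already impossible with one good and two agents.
It is therefore natural to cover the shortfalls with money, and to ask how large a total \emph{subsidy} may be needed when all item values lie in $[-1,1]$.

Subsidy bounds of this kind were first studied for envy-freeness~\cite{HS19,BDN20}.
For proportionality, Wu, Zhang and Zhou~\cite{WZZ23} proved a lower bound of $\tau(n)=\lfloor n^2/4\rfloor/n$.
For equal entitlements they gave an upper bound of $n/4$ for goods and for chores, and Wu, Xue and Zhou~\cite{WXZ25} later reached $\tau(n)$ for mixed manna.

With unequal entitlements, the upper bound for goods and for chores went from $(n-1)/2$~\cite{WZZ23} to $n/3-1/6$~\cite{WZ24}; see also~\cite{GSW26a}.
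Garg, Sharma and Wu~\cite{GSW26b} then proved the tight bound $\tau(n)$ for weighted mixed manna.
To our knowledge, theirs is the only earlier proof.
It first modifies and perturbs the instance to make it ``canonical''.
It then uses the KKM theorem to choose coefficients for a welfare-maximizing linear program, and repairs an optimal solution along the forest of tight dual constraints.
Finally, it bounds the subsidy by Jensen's inequality and lets the perturbation tend to zero.
The accompanying algorithm is polynomial for fixed $n$, and efficient computation for general $n$ is left open.

\subsection{Our Contributions}

Our main contribution is an elementary proof of the main theorem of~\cite{GSW26b}, in its full generality.

\begin{tcolorbox}[colback=black!7, frame empty]
{\bf Result 1 (new proof of \cite[Result 1]{GSW26b}).~}
Every weighted mixed-manna instance with $n$ agents and additive values in $[-1,1]$ has a WPROP1 allocation that needs a total subsidy of at most $\tau(n)$ to become WPROP.
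\end{tcolorbox}

The proof works on the instance as given.
It uses no perturbation, fixed point, duality or limit, and it relies on no outside result other than the Cauchy--Schwarz inequality.
It has three steps.
\begin{itemize}
\item[(1)] We take a fractional WPROP allocation in which the agents who share an item agree on its sign.
\item[(2)] Each agent sorts the items by \emph{absolute} value, and in every prefix of her list she counts her goods \emph{minus} her chores.
These counts form a network flow, so they can all be rounded to adjacent integers at once, without decreasing any one prescribed linear objective.
Every such rounding is WPROP1, and it places the utility of agent $i$ in a fixed interval $[U_i-1,U_i]$.
\item[(3)] In the objective we give agent $i$ the coefficient $1/b_i$, where $b_i$ is the distance from her fractional utility to $U_i$.
If $k$ agents lose utility in the resulting rounding, then Cauchy--Schwarz bounds their total loss by $k-k^2/n\le\tau(n)$.
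\end{itemize}

Two of the ingredients come from earlier work.
Rounding all prefix sums of each agent's sorted list, so as to confine her utility to a short interval, is the \emph{utility guarantee} technique of Budish, Che, Kojima and Milgrom~\cite{BCKM13}.
It is closely related to the rounding of Shmoys and Tardos~\cite{ST93}.
The closing estimate in Step~(3) is a variant of the Jensen computation in~\cite[Section~4.5]{GSW26b}.
What we add is the signed count, which keeps the interval at length $1$ rather than $2$ when goods and chores are mixed, and the explicit coefficients $1/b_i$, which take the place of the fixed point.

All three steps are constructive.
Starting from an efficient fractional allocation gives the following.

\begin{tcolorbox}[colback=black!7, frame empty]
{\bf Result 2.~}
For any number of agents, an allocation as in Result 1 that is also fractionally Pareto optimal (fPO) can be computed in polynomial time.
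\end{tcolorbox}

In~\cite{GSW26b}, fPO is established only for canonical instances, and the bound $\tau(n)$ is attained in polynomial time only for constant $n$.

\subsection{Additional Related Work}

We mention only work close to our method, and refer to~\cite{GSW26b} for a wider account of subsidies.
\medskip

\noindent\textbf{Rounding and Lotteries.}
Freeman, Shah and Vaish~\cite{FSV20} used the decomposition of~\cite{BCKM13} to obtain lotteries over PROP1 and fPO allocations.
Lotteries for unequal entitlements appear in~\cite{AGM23,HSV24}.
Our Lemma~\ref{lem:wprop1} is a signed version of the up-to-one-item guarantees in this line of work.
Lotteries with envy-based guarantees for mixed manna were found recently~\cite{ABL26,LLTZ26}.
Our signs express the familiar idea that being spared a chore is a good, which is developed formally in~\cite{GHLT21}.
\medskip

\noindent\textbf{WPROP1 and Efficiency.}
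Aziz, Moulin and Sandomirskiy~\cite{AMS20} compute WPROP1 and Pareto optimal allocations of mixed manna.
They find an efficient fractional WPROP allocation and round it within its support.
We obtain fPO in the same way in Section~\ref{sec:algorithm}.

\section{Preliminaries}

Write $[t]=\{1,\ldots,t\}$ and $(a)^+=\max\{a,0\}$.
An instance $\cI=(N,M,v,w)$ consists of agents $N=[n]$, a set $M$ of $m$ items, values $v_i(e)\in\R$, and weights $w_i>0$ with $\sum_i w_i=1$.
For $S\subseteq M$, let $v_i(S)=\sum_{e\in S}v_i(e)$.

A \emph{fractional allocation} $\bx$ consists of numbers $x_i(e)\ge0$ with $\sum_i x_i(e)=1$ for every item $e$.
It gives agent $i$ the utility $v_i(x_i)=\sum_e v_i(e)\cdot x_i(e)$, and it is WPROP if $v_i(x_i)\ge w_i\cdot v_i(M)$ for all $i$.
We say that $\by$ is \emph{supported on} $\bx$ if $y_i(e)=0$ whenever $x_i(e)=0$.
An \emph{allocation} $\bX=(X_1,\ldots,X_n)$ is a partition of $M$.
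We identify it with the fractional allocation in which $X_i(e)=1$ for $e\in X_i$ and $X_i(e)=0$ otherwise.

\begin{definition}[WPROP1]
An allocation $\bX$ is WPROP1 if each agent $i$ can reach value at least $w_i\cdot v_i(M)$ by adding at most one item to $X_i$, or by removing one item from $X_i$.
\end{definition}

\begin{definition}[Subsidy]
The total payment needed to make an allocation $\bX$ weighted proportional is
\[
\subsidy(\bX,\cI)=\sum_{i\in N}\bigl(w_i\cdot v_i(M)-v_i(X_i)\bigr)^+ .
\]
\end{definition}

Let $\range(\cI)=\max_{i,e}|v_i(e)|$, taken to be $0$ if $M=\varnothing$.
If the range is $0$, then every allocation is WPROP.
Otherwise we can divide all values by the range, so in the proofs we assume that $\range(\cI)=1$.
We use the target bound in the form
\[
\tau(n)=\frac{\lfloor n^2/4\rfloor}{n}=\max_{k\in\{0,\ldots,n\}}\frac{k(n-k)}{n}.
\]
No smaller bound is possible~\cite{WZZ23}: with equal weights and $k$ goods worth $1$ to everyone, at least $n-k$ agents receive nothing, and each of them must be paid $k/n$.

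The last definition is needed only for Result 2.

\begin{definition}[fPO]
A fractional allocation $\by$ \emph{dominates} $\bx$ if $v_i(y_i)\ge v_i(x_i)$ for all $i$, with at least one strict inequality.
An allocation, fractional or not, is fPO if no fractional allocation dominates it.
\end{definition}

\section{Aligned Fractional Allocations}

We start from a fractional allocation in which the holders of each item agree on its sign.

\begin{definition}[Alignment]
A fractional allocation $\bx$ is \emph{aligned} if there are signs $\sigma(e)\in\{+1,-1\}$, one for each item, such that $v_i(e)=\sigma(e)\cdot|v_i(e)|$ whenever $x_i(e)>0$.
\end{definition}

\begin{lemma}\label{lem:aligned}
Every instance has an aligned WPROP fractional allocation.
\end{lemma}
\begin{proof}
Begin with $x_i(e)=w_i$, which is WPROP.
If all agents value $e$ negatively, let $\sigma(e)=-1$.
Otherwise let $\sigma(e)=+1$, choose an agent $j$ with $v_j(e)\ge0$, and give her the shares of $e$ held by the agents who value it negatively.
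No utility decreases.
\end{proof}

\section{Roundings with Tight Subsidy Guarantee}\label{sec:main}

Throughout this section, fix an aligned WPROP fractional allocation $\bx$ with signs $\sigma$.
We define the roundings of $\bx$, show that they exist, and then select one that needs little subsidy.

\subsection{The Signed Prefix Counts}

For each agent $i$, list the items as $e_{i,1},\ldots,e_{i,m}$ in non-increasing order of $|v_i(\cdot)|$, breaking ties arbitrarily.
Let $c_{i,t}=|v_i(e_{i,t})|-|v_i(e_{i,t+1})|$ for $t<m$, and let $c_{i,m}=|v_i(e_{i,m})|$.
Then
\begin{equation}\label{eq:gaps}
c_{i,t}\ge0
\qquad\text{and}\qquad
\sum_{t\ge r}c_{i,t}=|v_i(e_{i,r})|\le1\quad\text{for all } r\in[m].
\end{equation}
The \emph{signed prefix counts} of a fractional allocation $\by$ are
\[
P_{i,t}(\by)=\sum_{r\le t}\sigma(e_{i,r})\cdot y_i(e_{i,r}),
\]
with $P_{i,0}(\by)=0$.
If $\by$ is supported on $\bx$, then alignment and~\eqref{eq:gaps} give
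\begin{equation}\label{eq:utility}
v_i(y_i)=\sum_{r=1}^m\sigma(e_{i,r})\cdot y_i(e_{i,r})\sum_{t\ge r}c_{i,t}
=\sum_{t=1}^m c_{i,t}\cdot P_{i,t}(\by).
\end{equation}

\begin{definition}[Rounding]
A \emph{rounding} of $\bx$ is an allocation $\bX$ that is supported on $\bx$ and satisfies
$P_{i,t}(\bX)\in\{\lfloor P_{i,t}(\bx)\rfloor,\lceil P_{i,t}(\bx)\rceil\}$ for all $i\in N$ and $t\in[m]$.
\end{definition}

\begin{lemma}\label{lem:wprop1}
Every rounding $\bX$ of $\bx$ is WPROP1.
\end{lemma}
\begin{proof}
Since $\bx$ is WPROP, we need only consider an agent $i$ with $v_i(X_i)<v_i(x_i)$.
By~\eqref{eq:utility}, there is an index $r$ with $P_{i,r}(\bX)<P_{i,r}(\bx)$.
Take the smallest one, and let $e=e_{i,r}$.
Then
\[
v_i(x_i)-v_i(X_i)=\sum_{t=1}^m c_{i,t}\cdot\bigl(P_{i,t}(\bx)-P_{i,t}(\bX)\bigr)\le\sum_{t\ge r}c_{i,t}=|v_i(e)|.
\]
The minimality of $r$ also gives $\sigma(e)\cdot X_i(e)<\sigma(e)\cdot x_i(e)$.
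Hence $x_i(e)>0$, as otherwise both sides would be $0$, and so $v_i(e)=\sigma(e)\cdot|v_i(e)|$.
If $\sigma(e)=+1$, then $e\notin X_i$ and we add it.
If $\sigma(e)=-1$, then $e\in X_i$ and we remove it.
Either way agent $i$ gains $|v_i(e)|$, and reaches at least $v_i(x_i)\ge w_i\cdot v_i(M)$.
\end{proof}

\subsection{Finding a Rounding}

A \emph{flow} on a finite directed graph without loops assigns a real number, possibly negative, to each arc.
The \emph{net outflow} of a node is the total on its outgoing arcs minus the total on its incoming arcs.
The next lemma is the standard integrality property of flows, and we include its usual proof.

\begin{lemma}\label{lem:flow}
Let $f$ be a flow whose net outflows are all integers, and let $L$ be a linear function of flows.
There is a flow $g$ with the same net outflows such that $L(g)\ge L(f)$ and $g(a)\in\{\lfloor f(a)\rfloor,\lceil f(a)\rceil\}$ for every arc $a$.
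\end{lemma}
\begin{proof}
Call an arc fractional if its value is not an integer.
No node meets exactly one fractional arc.
So if there are fractional arcs, they contain a cycle when directions are ignored.
Add $\varepsilon$ on the forward arcs of this cycle and subtract $\varepsilon$ on its backward arcs, which preserves all net outflows.
Choose the sign of $\varepsilon$ so that $L$ does not decrease, and increase $|\varepsilon|$ until some arc of the cycle first becomes integral.
No value has crossed an integer, and there are now fewer fractional arcs.
Repeat until none is left.
\end{proof}

\begin{lemma}\label{lem:rounding}
For every $\beta\in\R^n$, there is a rounding $\bX$ of $\bx$ with
$\sum_i\beta_i\cdot v_i(X_i)\ge\sum_i\beta_i\cdot v_i(x_i)$.
\end{lemma}
\begin{proof}
Take a node for each item, a node $(i,t)$ for each $i\in N$ and $t\in[m]$, and a sink $z$.
Write $(i,m+1)=z$ for every $i$.
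For each $i\in N$ and $t\in[m]$, create two arcs, with the following flow $f$:
\begin{align*}
a_{i,t}&:\ e_{i,t}\to(i,t), & f(a_{i,t})&=\sigma(e_{i,t})\cdot x_i(e_{i,t}),\\
a'_{i,t}&:\ (i,t)\to(i,t+1), & f(a'_{i,t})&=P_{i,t}(\bx).
\end{align*}
The net outflow is $\sigma(e)$ at item $e$, zero at $(i,t)$ for $t\in[m]$, and $-\sum_e\sigma(e)$ at $z$.
Apply Lemma~\ref{lem:flow} with $L(g)=\sum_{i,t}\beta_i\cdot c_{i,t}\cdot g(a'_{i,t})$, and use the resulting flow $g$ to define $X_i(e_{i,t})=\sigma(e_{i,t})\cdot g(a_{i,t})$.

For either sign we have $X_i(e)\in\{\lfloor x_i(e)\rfloor,\lceil x_i(e)\rceil\}\subseteq\{0,1\}$, and the net outflow at $e$ gives $\sum_iX_i(e)=1$.
So $\bX$ is an allocation supported on $\bx$.
The zero net outflows at $(i,1),\ldots,(i,t)$ give $g(a'_{i,t})=P_{i,t}(\bX)$, so $\bX$ is a rounding.
By~\eqref{eq:utility}, the inequality $L(g)\ge L(f)$ is the one claimed.
\end{proof}

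\subsection{Bounding the Subsidy}

It remains to choose the coefficients $\beta$.

\begin{lemma}\label{lem:subsidy}
Some rounding $\bX$ of $\bx$ satisfies $\sum_{i}\bigl(v_i(x_i)-v_i(X_i)\bigr)^+\le\tau(n)$.
\end{lemma}
\begin{proof}
Define
\[
U_i=\sum_{t=1}^m c_{i,t}\cdot\lceil P_{i,t}(\bx)\rceil
\qquad\text{and}\qquad
b_i=U_i-v_i(x_i),
\]
and note that $b_i\ge0$ by~\eqref{eq:utility}.
Let $\beta_i=1/b_i$ if $b_i>0$, and $\beta_i=0$ otherwise.
Let $\bX$ be the rounding given by Lemma~\ref{lem:rounding}, and let $\ell_i=U_i-v_i(X_i)$.
Thus agent $i$ loses $v_i(x_i)-v_i(X_i)=\ell_i-b_i$, and
\begin{equation}\label{eq:budget}
\sum_{i\in N}\beta_i\cdot\ell_i\le\sum_{i\in N}\beta_i\cdot b_i\le n.
\end{equation}
Each difference $\lceil P_{i,t}(\bx)\rceil-P_{i,t}(\bX)$ is $0$ or $1$, so $0\le\ell_i\le1$ by~\eqref{eq:gaps} and~\eqref{eq:utility}.
If $b_i=0$, then $P_{i,t}(\bx)$ is an integer whenever $c_{i,t}>0$, and so $\ell_i=0$.

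Let $K=\{i:\ell_i>b_i\}$ be the set of agents who lose utility, and let $k=|K|$.
We have just seen that $0<b_i<\ell_i\le1$ for all $i\in K$.
The terms $\beta_i\cdot\ell_i$ in~\eqref{eq:budget} are non-negative, so $\sum_{i\in K}\ell_i/b_i\le n$.
By Cauchy--Schwarz,
\[
k^2\le\Bigl(\sum_{i\in K}\frac{\ell_i}{b_i}\Bigr)\Bigl(\sum_{i\in K}\frac{b_i}{\ell_i}\Bigr)\le n\cdot\sum_{i\in K}\frac{b_i}{\ell_i}.
\]
The total loss is therefore
\[
\sum_{i\in K}(\ell_i-b_i)\le\sum_{i\in K}\frac{\ell_i-b_i}{\ell_i}
=k-\sum_{i\in K}\frac{b_i}{\ell_i}\le k-\frac{k^2}{n}\le\tau(n).\qedhere
\]
\end{proof}

The theorem of Garg, Sharma and Wu follows.

\begin{theorem}\label{thm:main}
Every mixed-manna instance $\cI$ with $n$ agents, additive valuations and arbitrary weights has a WPROP1 allocation $\bX$ with $\subsidy(\bX,\cI)\le\tau(n)\cdot\range(\cI)$.
\end{theorem}
\begin{proof}
We may assume that $\range(\cI)=1$.
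Take $\bx$ from Lemma~\ref{lem:aligned} and its rounding $\bX$ from Lemma~\ref{lem:subsidy}.
By Lemma~\ref{lem:wprop1}, $\bX$ is WPROP1.
Since $w_i\cdot v_i(M)\le v_i(x_i)$ for all $i$, its subsidy is at most $\tau(n)$.
\end{proof}

\paragraph{Comparison with the KKM Proof.}
Both proofs use an allocation whose $\beta$-weighted deficits have a non-positive sum.
In~\cite{GSW26b}, the vector $\beta$ must also allow these weighted deficits to be equalized up to one item.
The admissible allocations themselves depend on $\beta$, which is why a fixed point is used, and the equalization needs a forest, which is why non-degeneracy is required.
Here the set of roundings and the intervals $[U_i-1,U_i]$ are fixed before $\beta$ is chosen.
So $\beta$ can be given by a formula, and zero values and ties cause no difficulty.

\section{Polynomial-time Algorithm for Any Number of Agents}\label{sec:algorithm}

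To obtain Result 2, we change the starting point $\bx$ and count the steps.

\begin{theorem}\label{thm:algorithm}
Every instance $\cI$ has an allocation $\bX$ that is WPROP1 and fPO and satisfies $\subsidy(\bX,\cI)\le\tau(n)\cdot\range(\cI)$.
If the values and weights are rational numbers written in binary, then such an allocation can be computed in time polynomial in the input length.
\end{theorem}
\begin{proof}
Let $\bx$ maximize $\sum_iv_i(x_i)$ over the non-empty polytope of WPROP fractional allocations.
Any fractional allocation dominating $\bx$ would lie in this polytope and have a larger sum, so $\bx$ is fPO.
If two holders $i,j$ of an item $e$ had $v_i(e)<0<v_j(e)$, then moving $i$'s share of $e$ to $j$ would benefit both.
So the values of $e$ to its holders are all non-negative or all non-positive, and $\bx$ is aligned.
Lemmas~\ref{lem:wprop1} and~\ref{lem:subsidy} now give a WPROP1 rounding $\bX$ of $\bx$ within the subsidy bound.

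Suppose that some $\by$ dominates $\bX$, and let $\varepsilon$ be the smallest positive entry of $\bx$.
Since $\bX$ is supported on $\bx$, the vector $\bx+\varepsilon\cdot(\by-\bX)$ is a fractional allocation.
It dominates $\bx$, a contradiction.
Hence $\bX$ is fPO.

For rational input, linear programming finds $\bx$ in polynomial time, and its entries have a common denominator $D$ of polynomial length.
The numbers $c_{i,t}$ and $\beta_i$ are given by explicit formulas.
The graph in Lemma~\ref{lem:rounding} has $2nm$ arcs, so the procedure of Lemma~\ref{lem:flow} makes at most $2nm$ iterations, each with $O(nm)$ operations.
Throughout, every flow value is a multiple of $1/D$ in $[-m,m]$, so all numbers have polynomial length.
\end{proof}

If fPO is not required, then Lemma~\ref{lem:aligned} replaces the linear program, and the whole algorithm takes $O(n^2m^2)$ arithmetic operations.

\section{Conclusion}

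The tight subsidy bound for weighted mixed manna follows from rounding a single flow, and it can be met in polynomial time together with WPROP1 and fPO.
The weights enter the proof only through the starting point, and the transfers in Lemma~\ref{lem:aligned} can be applied to any fractional allocation.
The argument therefore shows that \emph{every} fractional allocation can be replaced by an integral one in which the agents' losses sum to at most $\tau(n)\cdot\range(\cI)$.
It would be interesting to know whether signed prefix counts also help with subsidies for envy-based notions, where an agent's value for the other bundles must be controlled as well.

\section*{Declaration on the Use of AI}
The proofs and the text of this paper were produced by an AI system.

\end{document}
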